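\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{definition}{\bf Definition}[section]
\newtheorem{theorem}[definition]{\bf Theorem}
\newtheorem{lemma}[definition]{\bf Lemma}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}

\begin{document}

\title[Convergence to degenerate traveling waves]{A short proof of exponential convergence to traveling waves for the strongly irreversible Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akagi, Kuehn and Nakamura proved that front-like solutions of $\partial_t u=(\partial_x^2u-f(u))_+$ which initially equal a constant $\alpha$ on a half-line converge exponentially to a degenerate traveling wave, and that their free boundaries converge as well. We give a short and self-contained proof. In the moving frame, the weighted energy is the squared norm of a function that solves a linear first-order ODE whose right-hand side is the time derivative of the solution. Integrating this ODE bounds the energy by its dissipation. The proof needs no compactness, spectral theory, iteration of barriers or regularity theory at the free boundary. It also removes the hypothesis $f'(\alpha)>0$.
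\end{abstract}

\maketitle

\section{Introduction}\label{S:I}

In phase-field models of damage and fracture, the order parameter may only increase in time. A basic model with this feature is the \emph{strongly irreversible Allen-Cahn equation}
\begin{equation}\label{irAC}
\partial_t u=\big(\partial_x^2u-f(u)\big)_+\ \mbox{ in }\R\times(0,+\infty),\qquad u|_{t=0}=u_0 .
\end{equation}
Here $(s)_+=\max\{s,0\}$, and $f\in C^1(\R)$ is bistable: for some $a_-<a_0<a_+$,
\begin{equation}\label{f}
\begin{cases}
f(a_\pm)=f(a_0)=0,\quad f'(a_\pm)>0,\\
f>0\mbox{ in }(a_-,a_0),\quad f<0\mbox{ in }(a_0,a_+),
\end{cases}
\qquad \int_{a_-}^{a_+}f(s)\,\d s\le0 .
\end{equation}
Akagi and Efendiev~\cite{AE} studied the equation on bounded domains and found that it is an obstacle problem with obstacle $u_0$. On the line, Akagi, Kuehn and Nakamura~\cite{AKN} discovered a family of \emph{degenerate} traveling waves $\phi_m(x-c_mt)$, indexed by $m\in(a_-,a_0)$. These are characterized by $c_m<0$, $\phi_m\in C^1(\R)$ and
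\begin{equation}\label{wave}
\begin{cases}
\phi_m=m\ \mbox{ on }(-\infty,0],\qquad \phi_m(+\infty)=a_+,\\
\phi_m'>0\ \mbox{ and }\ \phi_m''+c_m\phi_m'=f(\phi_m)\ \mbox{ in }(0,+\infty).
\end{cases}
\end{equation}
Their main theorem concerns the following initial data, where $\alpha\in(a_-,a_0)$:
\begin{equation}\label{H}
\begin{cases}
u_0\in H^2_{\rm loc}(\R),\qquad a_-\le\inf u_0\le\sup u_0<a_+,\\
\displaystyle\liminf_{x\to+\infty}u_0(x)>a_0,\qquad u_0=\alpha\mbox{ on }(-\infty,\xi_1]\mbox{ for some }\xi_1\in\R .
\end{cases}
\end{equation}
The free boundary of a solution $u$ is
$$
r(t):=\sup\{r\in\R\colon u(x,t)=\alpha\mbox{ for all }x\le r\}.
$$
We shall prove the following.

\begin{theorem}[Exponential convergence of solution and free boundary]\label{T:Main}
Assume \eqref{f} and \eqref{H} with $\alpha\in(a_-,a_0)$. Let $u$ be an $L^2_{\rm loc}$ solution of \eqref{irAC} {\rm(}see Definition~\ref{D:sol}{\rm)}. Then there are $K,\kappa>0$ and $x_0\in\R$ such that
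\begin{equation}\label{main1}
\|u(\cdot,t)-\phi_\alpha(\cdot-c_\alpha t-x_0)\|_{L^\infty(\R)}\le K\e^{-\kappa t}\quad\mbox{for all }t\ge0,
\end{equation}
and
\begin{equation}\label{main2}
|r(t)-c_\alpha t-x_0|=O(\e^{-\kappa t/2})\quad\mbox{as }t\to+\infty .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.7]{AKN}, which assumes in addition that $f\in C^2$ and $f'(\alpha)>0$. For $f(u)=u^3-u$, the admissible range of $\alpha$ grows from $(-1,-1/\sqrt3)$ to all of $(-1,0)$.

The proof in~\cite{AKN}, which is the only earlier one we know, has four ingredients. The stability theorem of Fife and McLeod~\cite{FM} is used to reduce the problem to a constant obstacle. The solution is shown to be $C^1$ across the free boundary. A compactness argument gives convergence along a sequence of times. Finally, the squeezing iteration of Chen~\cite{Chen}, adapted to the free boundary, gives the rate. The proof below uses none of these four results, and no other result of \cite{AE,AKN}.

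The idea is as follows. Put $c=c_\alpha$, write the profile equation as $\phi_\alpha'=P(\phi_\alpha)$, and set
$$
v(y,t):=u(y+ct,t),\qquad q:=\partial_yv-P(v).
$$
The function $q$ vanishes for every translate of the wave, so no shift has to be chosen. In the norm of $L^2(\e^{cy}\d y)$, for large $t$,
$$
\frac12\frac{\d}{\d t}\|q\|^2=-\|\partial_tv\|^2,\qquad\mbox{and}\qquad
\partial_yq+\big(P'(v)+c\big)q=\partial_tv\ \mbox{ where }v>\alpha .
$$
At a fixed time, the second identity is a linear ODE for $q$, and $q=0$ on the free boundary. Integrating it gives $\|q\|\le C\|\partial_tv\|$, provided that the front stays in a bounded range of $y$. The first identity then gives exponential decay.

Several ingredients come from earlier work. Up to sign, $q$ is the \emph{shape defect function} of An, Henderson and Ryzhik~\cite{AHR1}, who showed for monostable equations that $\|q\|^2$ is an energy for the flow. In~\cite{AHR2} they obtained convergence rates from the parabolic equation for $q$, under a sign condition on $q$. Exponentially weighted energies go back to~\cite{FM}; they are used in \cite{GR,MN} to prove exponential convergence to classical fronts, and in \cite[\S6]{AKN} for compactness. Deducing convergence from a gradient inequality is {\L}ojasiewicz's method (see~\cite{CSV} for obstacle problems). Our subsolution is a variant of the one in~\cite{FM}. The use of an auxiliary wave $\phi_m$ in Section~\ref{S:trap} and of quadratic growth in \S\ref{Ss:fb} follows~\cite{AKN}. What we believe to be new is the gradient inequality and its ODE proof (Lemma~\ref{L:grad}), the direct proof of the obstacle property (Lemma~\ref{L:obs}), and the square-root shift that removes the condition $f'(\alpha)>0$ (Lemma~\ref{L:sub}).

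\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{S:tw} constructs the waves and a subsolution. Section~\ref{S:sol} contains the comparison principle and the obstacle property. Section~\ref{S:trap} confines the front to a bounded region of the moving frame. Section~\ref{S:conv} proves the gradient inequality and Theorem~\ref{T:Main}.

\medskip
\noindent{\bf Notation.}
Numbered statements of~\cite{AKN} refer to its arXiv version. We write
$$
\N w:=\partial_tw-\partial_x^2w+f(w),\qquad M:=\max_{[a_-,a_+]}|f'|,
$$
and fix $b\in(a_0,a_+)$ and $\mu>0$ such that $f'\ge\mu$ on $[b,a_+]$. The letter $C$ denotes constants independent of $t$. We use the following standard fact (see \cite{Brezis,Evans}). If $I$ is an interval and $w\in L^2(t_0,t_1;H^2(I))\cap W^{1,2}(t_0,t_1;L^2(I))$, then $w\in C([t_0,t_1];H^1(I))$. If moreover $w$ vanishes on $\partial I$ (which is empty for $I=\R$), then $\int_I|\partial_xw|^2\,\d x$ is absolutely continuous in $t$, and
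\begin{equation}\label{chain}
\frac12\frac{\d}{\d t}\int_I|\partial_xw|^2\,\d x=-\int_I\partial_tw\,\partial_x^2w\,\d x .
\end{equation}

\section{Traveling wave profiles and a subsolution}\label{S:tw}

\subsection{Construction by shooting}
For completeness we construct the waves by the phase-plane method, a possibility noted in~\cite{AKN}. Their uniqueness is not needed: the rest of the paper applies to any pair satisfying \eqref{wave}.

\begin{lemma}[Existence of waves]\label{L:wave}
For each $m\in(a_-,a_0)$, there are $c_m<0$ and $\phi_m\in C^1(\R)$ satisfying \eqref{wave}.
\end{lemma}

\begin{proof}
For $c\le0$, solve $\phi''+c\phi'=f(\phi)$ for $y\ge0$ with $\phi(0)=m$ and $\phi'(0)=0$. Multiplying by $\phi'$, we get
\begin{equation}\label{ode-en}
\frac12(\phi')^2\ge\int_m^{\phi}f(s)\,\d s,\quad\mbox{with equality if }c=0 .
\end{equation}
Since $\phi''(0)=f(m)>0$, it follows that $\phi$ increases to $a_0$ and arrives there with slope at least $k:=(2\int_m^{a_0}f)^{1/2}$. The equilibrium $(\phi,\phi')=(a_+,0)$ cannot be reached at a finite point. Hence exactly one of the following occurs:
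\begin{itemize}
\item[(A)] $\phi'$ vanishes before $\phi$ reaches $a_+$;
\item[(B)] $\phi'$ stays positive up to and including a point where $\phi=a_+$;
\item[(C)] $\phi'>0$ and $\phi<a_+$ on $(0,+\infty)$.
\end{itemize}
In case (A), $\phi''=f(\phi)<0$ at the first positive zero of $\phi'$. So (A) and (B) are both open conditions on $c\in(-\infty,0]$. In case (C), $\phi$ tends to some $\ell\in(a_0,a_+]$, and $(\phi'+c\phi)'\to f(\ell)$ forces $f(\ell)=0$, that is, $\ell=a_+$.

For $c=0$, case (A) holds by \eqref{ode-en}, because $\int_m^{a_+}f<0$. If $|c|k>\max_{[a_0,a_+]}|f|$, then $\phi''>0$ while $\phi\in[a_0,a_+]$, so (B) holds. By connectedness, (C) holds for some $c<0$. Extend this $\phi$ by $m$ to $y<0$.
\end{proof}

\subsection{The first-order equation}
Define $P:[\alpha,a_+)\to[0,+\infty)$ by $\phi_\alpha'=P(\phi_\alpha)$. It is continuous, vanishes at $\alpha$, and is positive and $C^1$ in $(\alpha,a_+)$. Since $\phi_\alpha''=P'(\phi_\alpha)P(\phi_\alpha)$ for $y>0$, we have
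\begin{equation}\label{P}
P\,(P'+c_\alpha)=f\quad\mbox{in }(\alpha,a_+).
\end{equation}

\begin{lemma}\label{L:P}
The function $P$ is bounded, and $P'<0$ on $[b,a_+)$.
\end{lemma}

\begin{proof}
We omit the subscript $\alpha$. Where $\phi>a_0$, the function $\phi'+c\phi$ decreases. Hence $\phi'$ is bounded, and so is $\phi''$. Where $\phi\ge b$, we have $(\e^{cy}\phi'')'=\e^{cy}f'(\phi)\phi'>0$. Since $\e^{cy}\phi''\to0$ as $y\to+\infty$, it follows that $\phi''<0$ there.
\end{proof}

\subsection{A subsolution}

\begin{lemma}[Subsolution above the level $m$]\label{L:sub}
Let $m\in(a_-,a_0)$ and $\delta\in(0,a_+-a_0)$. There are $\beta,\sigma>0$ such that
$$
w^-(x,t):=\phi_m\big(x-c_mt-\sigma\sqrt\delta+\sigma\sqrt{\vep(t)}\,\big)-\vep(t),\qquad \vep(t):=\delta\e^{-2\beta t},
$$
satisfies $\N w^-\le0$ wherever $t\ge0$ and $w^->m$.
\end{lemma}

\begin{proof}
The continuous function $(s,\vep)\mapsto\int_0^1f'(s-\theta\vep)\,\d\theta$ is positive on $\{a_+\}\times[0,\delta]$ by \eqref{f}. So there are $\beta>0$ and $s_1\in(a_0,a_+)$ such that
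$$
f(s)-f(s-\vep)\ge2\beta\vep\quad\mbox{for }s\in[s_1,a_+],\ \vep\in[0,\delta].
$$
By \eqref{wave} and \eqref{ode-en}, there is $k>0$ such that $\phi_m'\ge k\sqrt{\phi_m-m}$ wherever $\phi_m\le s_1$. Where $w^->m$, we have $\phi_m>m+\vep$ and
$$
\N w^-=-\sigma\beta\sqrt\vep\,\phi_m'+2\beta\vep+f(\phi_m-\vep)-f(\phi_m).
$$
If $\phi_m\ge s_1$, this is non-positive. Otherwise $\phi_m'\ge k\sqrt\vep$, and so $\N w^-\le(-\sigma\beta k+2\beta+M)\vep$. Take $\sigma:=(2\beta+M)/(\beta k)$.
\end{proof}

\section{Comparison principle and obstacle property of $L^2_{\rm loc}$ solutions}\label{S:sol}

Let $\X(t_0)$ be the set of functions on $\R\times[t_0,+\infty)$ which belong to
$$
L^\infty(\R\times(t_0,t_1))\cap L^2(t_0,t_1;H^2(I))\cap W^{1,2}(t_0,t_1;L^2(I))
$$
for every $t_1>t_0$ and every bounded interval $I$. Such functions are continuous.

\begin{definition}[$L^2_{\rm loc}$ solution]\label{D:sol}
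{\rm An $L^2_{\rm loc}$ solution of \eqref{irAC} is a function $u\in\X(0)$ which satisfies the equation a.e.\ and has $u(\cdot,0)=u_0$.}
\end{definition}

This is the class of~\cite{AKN}. Boundedness on finite time intervals is left implicit in their main theorem: the solution treated there is the bounded one given by \cite[Theorems 1.4 and 1.5]{AKN}, and their comparison principle \cite[Lemma 3.2]{AKN} requires such a bound.

Directly from \eqref{irAC}, a solution is non-decreasing in $t$ and satisfies $\N u\ge0$ a.e.

\subsection{Comparison principle}

\begin{lemma}[Comparison]\label{L:cp}
Let $w_1,w_2\in\X(t_0)$ satisfy $w_1\le w_2$ at $t=t_0$, and $\N w_1\le\N w_2$ a.e.\ in the set $\{w_1>w_2\}$. Then $w_1\le w_2$ everywhere.
\end{lemma}

\begin{proof}
Fix $t_1>t_0$, and let $\Lambda$ be a Lipschitz constant of $f$ on an interval containing the values of $w_1$ and $w_2$ for $t\le t_1$. For $\vep>0$, set $z:=\e^{-\Lambda t}(w_1-w_2)-\vep\e^t\cosh x$. For $t\le t_1$, the function $z_+$ has bounded support, and $\partial_tz\le\partial_x^2z$ a.e.\ in $\{z>0\}$. Testing by $z_+$ shows that $\int_\R z_+^2\,\d x$ is non-increasing. It vanishes at $t_0$, so $z\le0$. Let $\vep\to0$.
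\end{proof}

\subsection{Obstacle property}
The next lemma says that the constraint is inactive at any point where $u$ has moved. This property was discovered in~\cite{AE}, where it is obtained through an approximation scheme. We derive it from the equation itself.

\begin{lemma}[Obstacle property]\label{L:obs}
Let $u$ be an $L^2_{\rm loc}$ solution of \eqref{irAC}. For every $t>0$,
\begin{equation}\label{convex}
\partial_x^2u(\cdot,t)\ge f(u(\cdot,t))\quad\mbox{in the open set }\{u(\cdot,t)>u_0\},
\end{equation}
in the sense of distributions. Consequently, $\N u=0$ a.e.\ in $\{u>u_0\}$.
\end{lemma}

\begin{proof}
Let $\ell:=u(x_*,t_*)>u_0(x_*)$ and $k<f(\ell)$. Since $f(u(\cdot,t_*))$ is continuous, it suffices to show that $u(x,t_*)-kx^2/2$ is convex near $x_*$. In other words, let $I$ be an interval in a small neighborhood of $x_*$, and let $\psi$ be the polynomial with $\psi''=k$ and $\psi=u(\cdot,t_*)$ on $\partial I$. We must show that $u(\cdot,t_*)\le\psi$ in $I$.

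Choose $\vep>0$ such that $f>k$ on $(\ell-\vep,\ell+\vep)$ and $u_0(x_*)<\ell-\vep$. If the neighborhood is small enough, then
$$
u_0<\ell-\vep<\psi\quad\mbox{and}\quad u(\cdot,t_*)<\ell+\vep\quad\mbox{on }\overline I .
$$
On $I\times(0,t_*)$, set $w:=u-\psi$ and $G:=(w_+)^2$. Then $G=0$ at $t=0$. Since $u$ is non-decreasing in $t$, also $G=0$ on $\partial I\times(0,t_*)$. Moreover,
$$
\partial_tG=2w_+\partial_tu\ge0,\qquad \partial_x^2G=2|\partial_xw_+|^2+2w_+\partial_x^2w .
$$
Both belong to $L^2(I\times(0,t_*))$, because $\partial_xw\in L^\infty_tL^2_x\cap L^2_tL^\infty_x\subset L^4_{x,t}$.

Where $\partial_tG>0$, we have $\ell-\vep<\psi<u<\ell+\vep$ and $\partial_tu>0$. There \eqref{irAC} gives $\partial_x^2u>f(u)>k$, and hence $\partial_x^2G>0$. Thus $\partial_tG\,\partial_x^2G\ge0$ a.e. By \eqref{chain}, $\int_I|\partial_xG|^2\,\d x$ is non-increasing, and therefore $G\equiv0$.
\end{proof}

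\section{Trapping of the front}\label{S:trap}

From now on, $u$ is as in Theorem~\ref{T:Main}, and we write $\phi:=\phi_\alpha$ and $c:=c_\alpha$. By \eqref{H}, after a translation in $x$ we may assume that $u_0\le\phi$.

\begin{lemma}[Trapping]\label{L:trap}
There are $T,L>0$ such that, for all $t\ge T$:
\begin{enumerate}
\item[(i)] $\alpha\le u(x,t)\le\phi(x-ct)$ for all $x\in\R$;
\item[(ii)] $u(x,t)>\alpha$ if and only if $u(x,t)>u_0(x)$;
\item[(iii)] $u(x,t)\ge b$ for $x\ge ct+L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: upper bound.} The function $U(x,t):=\phi(x-ct)$ satisfies $U\ge u_0$, since $c<0$. It also satisfies $\N U\ge0$ a.e., since $f(\alpha)>0$. By Lemma~\ref{L:obs}, $\N u=0$ a.e.\ in $\{u>U\}$. Lemma~\ref{L:cp} gives $u\le U$. In particular, $a_-\le u<a_+$.

\emph{Step 2: lower bound.} We claim that if $u(\cdot,t_0)\ge m$ for some $t_0\ge0$ and $m\in(a_-,a_0)$, then there are $\xi\in\R$ and $\beta>0$ such that
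\begin{equation}\label{lower}
u(x,t)\ge\phi_m(x-c_mt-\xi)-C\e^{-2\beta t}\quad\mbox{for }x\in\R,\ t\ge t_0 .
\end{equation}
By \eqref{H}, there are $\delta\in(0,a_+-a_0)$ and $R\in\R$ such that $u_0\ge a_+-\delta$ on $[R,+\infty)$. Put $w(x,t):=w^-(x-R,t-t_0)$, with $w^-$ from Lemma~\ref{L:sub}. Then $w(\cdot,t_0)=\phi_m(\cdot-R)-\delta\le u(\cdot,t_0)$. Since $u\ge m$ for $t\ge t_0$, we have $\N w\le0\le\N u$ a.e.\ in $\{w>u\}$. Lemma~\ref{L:cp} gives $w\le u$, which implies \eqref{lower}.

\emph{Step 3: $\inf u(\cdot,1)>a_-$.} By \eqref{H}, there is a smooth function $h_0$ with $0\le h_0\le u_0-a_-$ which equals a positive constant outside a bounded interval. Let $h$ be the bounded solution of $\partial_th=\partial_x^2h-Mh$ with $h(\cdot,0)=h_0$. Then $\N(a_-+h)\le0$, so $u\ge a_-+h$ by Lemma~\ref{L:cp}. The heat kernel formula shows that $\inf h(\cdot,1)>0$.

\emph{Step 4: conclusion.} By Step 3, \eqref{lower} holds with $t_0=1$ and some $m\in(a_-,a_0)$. Since $c_m<0$, it follows that $u(\cdot,t)\to a_+$ uniformly on $[\xi_1,+\infty)$. Hence there is $T_1$ such that $u>\sup u_0\ge\alpha$ on $[\xi_1,+\infty)\times[T_1,+\infty)$. As $u_0=\alpha$ on $(-\infty,\xi_1]$, (i) and (ii) follow for $t\ge T_1$. Now \eqref{lower} holds with $t_0=T_1$ and $m=\alpha$. This gives (iii) for large $T$ and $L$.
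\end{proof}

\section{Exponential convergence of solutions and free boundaries}\label{S:conv}

Set $v(y,t):=u(y+ct,t)$. For $t\ge T$, Lemma~\ref{L:trap} gives
\begin{equation}\label{trap}
\alpha\le v\le\phi\ \mbox{ in }\R,\qquad v=\alpha\ \mbox{ for }y\le0,\qquad v\ge b\ \mbox{ for }y\ge L .
\end{equation}
By Lemmas~\ref{L:obs} and~\ref{L:trap}(ii),
\begin{equation}\label{v}
\partial_tv=\partial_y^2v+c\,\partial_yv-f(v)\quad\mbox{a.e.\ in }\{v>\alpha\}.
\end{equation}
Also $\partial_tv=0$ a.e.\ in $\{v=\alpha\}$, as on any level set of a Sobolev function. In the region $y>L$, $t>T$, the function $v$ is a bounded solution of the semilinear equation \eqref{v}. By the classical interior $L^p$ and Schauder estimates~\cite{Lieberman}, $\partial_tv$, $\partial_yv$ and $\partial_y^2v$ are bounded for $y\ge L+1$, $t\ge T+1$. We increase $L$ and $T$ by one and consider only $t\ge T$.

\subsection{The weighted energy}
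Write $\|w\|^2:=\int_0^{+\infty}\e^{cy}w^2\,\d y$, and set
$$
q:=\partial_yv-P(v),\qquad E(t):=\frac12\|q(\cdot,t)\|^2 .
$$

\begin{lemma}[Energy identity]\label{L:energy}
The function $E$ is finite and locally absolutely continuous on $[T,+\infty)$, and $E'=-\|\partial_tv\|^2$ a.e.
\end{lemma}

\begin{proof}
Let $W(s):=\int_\alpha^sf$ and $Q(s):=\int_\alpha^sP$. By \eqref{P}, $W=\frac12P^2+cQ$. Therefore
$$
\e^{cy}\Big(\frac12|\partial_yv|^2+W(v)\Big)=\frac12\e^{cy}q^2+\partial_y\big(\e^{cy}Q(v)\big).
$$
The last term has integral zero over $(0,+\infty)$, because $v(0,t)=\alpha$ and $c<0$. Hence
$$
E=\int_0^{+\infty}\e^{cy}\Big(\frac12|\partial_yv|^2+W(v)\Big)\,\d y .
$$
By the bounds above, \eqref{chain} applies on $I=\R$ to $w:=\e^{cy/2}(v-\alpha)$. Since $\|\partial_yv\|^2=\int_\R(|\partial_yw|^2+c^2w^2/4)\,\d y$, we obtain
$$
E'=-\int_0^{+\infty}\e^{cy}\,\partial_tv\,\big(\partial_y^2v+c\,\partial_yv-f(v)\big)\,\d y .
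$$
This equals $-\|\partial_tv\|^2$ by \eqref{v} and because $\partial_tv=0$ a.e.\ in $\{v=\alpha\}$.
\end{proof}

\subsection{The gradient inequality}

\begin{lemma}[Gradient inequality]\label{L:grad}
There is $\gamma>0$ such that $\gamma\|q\|^2\le\|\partial_tv\|^2$ for a.e.\ $t\ge T$.
\end{lemma}

\begin{proof}
Fix a time at which $v(\cdot,t)\in H^2_{\rm loc}(\R)\subset C^1(\R)$ and \eqref{v} holds for a.e.\ $y$ with $v>\alpha$. Then $q$ is continuous. It vanishes wherever $v=\alpha$, because $\alpha$ is the minimum of $v$ and $P(\alpha)=0$. In the open set $\{v>\alpha\}$, $q$ is locally absolutely continuous, and \eqref{v} and \eqref{P} give
$$
\partial_tv=\partial_yq+\big(P'(v)+c\big)\partial_yv-\big(P'(v)+c\big)P(v)=\partial_yq+\big(P'(v)+c\big)q .
$$
Put $g:=\e^{cy/2}q$, $F:=\e^{cy/2}\partial_tv$ and $A:=P'(v)+c/2$. Then $g'+Ag=F$, so
\begin{equation}\label{g}
(g^2)'=2Fg-2Ag^2\quad\mbox{a.e.\ in }\{v>\alpha\}.
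\end{equation}

\emph{On $[L,+\infty)$} we have $v\ge b$, so $A\le c/2=-|c|/2$ by Lemma~\ref{L:P}. By \eqref{g} and Young's inequality,
$$
(g^2)'\ge\frac{|c|}2g^2-\frac2{|c|}F^2 .
$$
Since $g\to0$ as $y\to+\infty$, integration gives
$$
\int_L^{+\infty}g^2\,\d y\le\frac4{c^2}\int_L^{+\infty}F^2\,\d y .
$$

\emph{On $[0,L]$} we have $v\le\phi(L)<a_+$. The function $P'+c=f/P$ is continuous on $(\alpha,\phi(L)]$ and positive near $\alpha$, so it is bounded below there. Thus there is $\Lambda\ge0$, independent of $t$, such that $A\ge-\Lambda$ and
$$
(g^2)'\le(2\Lambda+1)g^2+F^2\quad\mbox{a.e.\ in }\{v>\alpha\}\cap(0,L).
$$
Since $v(0,t)=\alpha$, $g$ vanishes at the left endpoint of every component of this set. Gronwall's inequality on each component yields
$$
\sup_{[0,L]}g^2\le\e^{(2\Lambda+1)L}\int_0^LF^2\,\d y .
$$
The lemma follows with $1/\gamma:=4/c^2+L\e^{(2\Lambda+1)L}$.
\end{proof}

\subsection{Convergence of the solution}
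We now prove \eqref{main1}. By Lemmas~\ref{L:energy} and~\ref{L:grad}, $E'\le-2\gamma E$. Hence
$$
\|q(\cdot,t)\|\le C\e^{-\gamma t},\qquad \int_t^{t+1}\|\partial_tv\|\,\d\tau\le E(t)^{1/2}\le C\e^{-\gamma t}.
$$
For $s\ge t\ge T$, set $D:=v(\cdot,s)-v(\cdot,t)$. Summing over unit time intervals, we get $\|D\|\le C\e^{-\gamma t}$. Also $\|\partial_yD\|\le C$, because $\partial_yv=q+P(v)$ and $P$ is bounded. Since $D=0$ for $y\le0$, we have, for every $R>0$,
\begin{equation}\label{local}
\sup_{y\le R}D^2\le2\e^{|c|R}\|D\|\,\|\partial_yD\|\le C\e^{|c|R}\e^{-\gamma t}.
\end{equation}
So $v(\cdot,t)$ converges locally uniformly to a function $v_\infty$, which satisfies \eqref{trap}.

Passing to the limit in $v(y,t)=\alpha+\int_0^y(P(v)+q)$, we find that $v_\infty'=P(v_\infty)\ge0$. Hence $\{v_\infty>\alpha\}=(x_0,+\infty)$ for some $x_0\in[0,L)$. On this half-line, $\phi^{-1}(v_\infty)$ has derivative $1$, and it tends to $0$ at $x_0$. Therefore $v_\infty=\phi(\cdot-x_0)$.

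Set $\Phi(x,t):=\phi(x-ct-x_0)$ and $\kappa:=\min\{\gamma/2,\mu\}$. By \eqref{local} with $R=L$ and the boundedness of $u$, there is $K>0$ such that
$$
|u-\Phi|\le K\e^{-\kappa t}\quad\mbox{whenever }t\le T\mbox{ or }x\le ct+L .
$$
In the remaining region, $u$ and $\Phi$ take values in $[b,a_+]$, where $f'\ge\mu$, and $\N u=\N\Phi=0$. Consequently,
\begin{alignat*}{2}
\N(\Phi+K\e^{-\kappa t})&\ge(\mu-\kappa)K\e^{-\kappa t}\ge\N u&\quad&\mbox{in }\{u>\Phi+K\e^{-\kappa t}\},\\
\N(\Phi-K\e^{-\kappa t})&\le(\kappa-\mu)K\e^{-\kappa t}\le\N u&&\mbox{in }\{u<\Phi-K\e^{-\kappa t}\}.
\end{alignat*}
By Lemma~\ref{L:cp}, both sets are empty. This proves \eqref{main1}.

\subsection{Convergence of the free boundary}\label{Ss:fb}
We use an elementary observation. Let $\psi\in C([p_1,p_2])$ satisfy $\psi\ge\alpha=\psi(p_1)$, and $\psi''\ge k$ in $(p_1,p_2)$ in the sense of distributions. Then
\begin{equation}\label{quad}
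\psi(p_2)\ge\alpha+\frac k2(p_2-p_1)^2 .
\end{equation}
Indeed, $\psi(x)-k(x-p_1)^2/2$ is convex and has a non-negative right derivative at $p_1$.

Choose $k,\vep>0$ such that $f\ge k$ on $[\alpha,\alpha+\vep]$. Let $t\ge T$ be so large that $K\e^{-\kappa t}\le\vep$. Put $\rho:=ct+x_0$ and $r:=r(t)$, which is finite by \eqref{trap}.

Suppose that $r>\rho$. On $(\rho,r)$ we have $u=\alpha$, so $\Phi\le\alpha+K\e^{-\kappa t}$ by \eqref{main1}. There $\partial_x^2\Phi\ge f(\Phi)\ge k$, and \eqref{quad} gives $k(r-\rho)^2/2\le K\e^{-\kappa t}$.

Suppose that $r<\rho$. On $(-\infty,\rho]$ we have $\Phi=\alpha$, so $u\le\alpha+K\e^{-\kappa t}$. Let $(p_1,p_2)$ be a component of $\{x<\rho\colon u(x,t)>\alpha\}$. By \eqref{convex} and Lemma~\ref{L:trap}(ii), $\partial_x^2u\ge k$ in $(p_1,p_2)$. Then \eqref{quad} gives $u(p_2,t)>\alpha$, which forces $p_2=\rho$. So there is only one component, namely $(r,\rho)$, and \eqref{quad} again gives $k(r-\rho)^2/2\le K\e^{-\kappa t}$.

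In all cases,
$$
|r(t)-ct-x_0|\le(2K/k)^{1/2}\e^{-\kappa t/2}.
$$
This is \eqref{main2}, and the proof of Theorem~\ref{T:Main} is complete. \qed

\end{document}
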